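\documentclass[aip,jmp]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\begin{document}

\title{Two-time spin correlations in the Ginibre evolution via Gaussian interpolation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Tribe and Zaboronski for the large-$N$ two-time correlation function of spin variables in the real Ginibre evolution. Differentiating in the correlation between the two matrices reduces the problem to a Gaussian density at the origin and an average of two determinants. This gives an exact finite-$N$ formula, from which both the error function limit and the de-correlation at fixed time lags follow by dominated convergence.
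\end{abstract}
\maketitle

\section{Introduction}

Give the space of real $N\times N$ matrices the inner product $\langle A,B\rangle=\tr(AB^T)$, and let $(M_t:t\geq0)$ be the matrix process whose entries are independent Brownian motions, started at zero and with variance $t/2$ at time $t$. This is the real Ginibre evolution. At a fixed time, the law of its real eigenvalues was determined by Forrester and Nagao \cite{FN} and Borodin and Sinclair \cite{BS}.

Tribe and Zaboronski \cite{TZ} studied the dependence between different times using the spin variable $s_x(M)$. This equals $+1$ or $-1$ according to whether $M$ has an even or an odd number of real eigenvalues below $x$, counted with multiplicity. Non-real eigenvalues come in conjugate pairs, so
\begin{equation}\label{spin}
s_x(M)=\sgn\det(M-xI)
\end{equation}
unless $x$ is an eigenvalue, which has probability zero for all the matrices below. The main result of \cite{TZ} is the large-$N$ limit of $\E\left(s_x(M_{t+\tau})s_y(M_t)\right)$, for $\tau$ fixed and for $\tau$ of order $1/N$.

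The derivation in \cite{TZ} computes the mixed derivative of this function in $x$ and $y$. It uses two Householder changes of variables of the type introduced by Edelman, Kostlan and Shub \cite{EKS}, Berezin integrals and Hubbard-Stratonovich transformations, and it ends by integrating back over an unbounded region. The limit is written out at $y=0$, and the calculation showing translation invariance is omitted. The later paper \cite{TZ2} revisits the fixed time theory, and we know of no other proof of the two-time formula. For recent work on parametric correlations of complex eigenvalues, see \cite{FL}.

Here we keep $x$ and $y$ fixed and differentiate in the correlation coefficient of the two matrices. The gradient of $\sgn\det$ lives on singular matrices, which can be described by either a right or a left null vector. The key step is to use a \emph{right} null vector for one matrix and a \emph{left} null vector for the other. The two vectors then pick out the same minor in both matrices, and the remaining average factorises. Beyond linear algebra, we need only integration by parts and dominated convergence. No result from random matrix theory is assumed.

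Several ingredients have a history. The interpolation identity (\ref{price}) is due to Plackett \cite{Plackett} and Price \cite{Price}. Beliaev, Muirhead and Rivera \cite{BMR} used such interpolation to compute covariances of topological events for Gaussian fields. Our smoothing (\ref{smooth}) is the classical integral formula for the degree of a map. The gradient formula (\ref{grad}) is a smoothed relative of the identities, developed by Fyodorov \cite{F} and traced there to Sommers and Iida, that write $\delta(\det X)$ as an integral over null vectors. The average (\ref{B}) is a small variation on the average of two characteristic polynomials found by Akemann, Phillips and Sommers \cite{APS}. Each is proved below in the form we need.

Section \ref{results} contains the statements. The finite-$N$ formula is derived in section \ref{calc}, and its limit is taken in section \ref{limit}.

\section{Statement and discussion of results}\label{results}

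The first two theorems are Theorems 1 and 2 of \cite{TZ}. The third theorem of that paper is a separate statement about a single time and is not considered here.

\begin{thm}\label{thm1} (Fixed time lag.) Let $x,y\in\R$ and $t,\tau>0$. Then
\begin{equation}
\lim_{N\to\infty}\E\left(s_x(M_{t+\tau})\,s_y(M_t)\right)=0.
\end{equation}
\end{thm}

\begin{thm}\label{thm2} (Time lag of order $1/N$.) Let $x,y\in\R$, $t>0$ and $T\geq0$. Then
\begin{equation}
\lim_{N\to\infty}\E\left(s_x(M_{t+T/N})\,s_y(M_t)\right)
=\erfc\left(\sqrt{\frac{(x-y)^2}{t}+\frac{T}{2t}}\right),
\end{equation}
where $\erfc(\sqrt{\alpha})=\int_\alpha^\infty(\pi q)^{-1/2}e^{-q}\,dq$.
\end{thm}

Both follow from one identity. For $r\in[0,1]$, call the $N\times N$ matrices $G,H$ \emph{$r$-correlated} if the $N^2$ pairs $(G_{ij},H_{ij})$ are independent centred Gaussian vectors with variances $1/2$ and covariance $r/2$. Write $\E_r$ and $\Cov_r$ for the expectation and covariance under this law, and set
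\begin{equation}
C_N(\rho;a,b)=\Cov_\rho\left(s_a(G),s_b(H)\right).
\end{equation}
Taking $G=M_{t+\tau}/\sqrt{t+\tau}$ and $H=M_t/\sqrt t$ shows that
\begin{equation}\label{scaling}
\Cov\left(s_x(M_{t+\tau}),s_y(M_t)\right)
=C_N\left(\sqrt{\frac{t}{t+\tau}};\frac{x}{\sqrt{t+\tau}},\frac{y}{\sqrt t}\right).
\end{equation}

\begin{thm}\label{thm3} (Exact spin covariance.) Let $N=n+1\geq2$, $a,b\in\R$ and $\rho\in[0,1]$. Then
\begin{equation}\label{exact}
C_N(\rho;a,b)=\frac n\pi\int_0^\rho\frac{dr}{\sqrt{1-r^2}}\int_{-1}^1dz\,(1-z^2)^{\frac{n-2}{2}}\,e^{-Q}\,P_n,
\end{equation}
where
\begin{eqnarray}
Q&=&(a^2+b^2)(1-z^2)+z^2\,\frac{a^2+b^2-2rab}{1-r^2},\label{Q}\\
P_n&=&\sum_{k=0}^n\frac{(2ab)^k}{k!}\,r^{n-k}\left(1-\frac kn(1-z^2)\right).\label{P}
\end{eqnarray}
\end{thm}

The variable $z$ is the inner product of the two null vectors. The time scale $1/N$ comes from the factor $r^n$. Translation invariance in the limit comes from combining the factor $e^{-a^2-b^2}$ in $e^{-Q}$ with the factor $e^{2ab}$ produced by $P_n$.

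At the origin the formula is especially simple. Changing the sign of a row shows that $s_0$ has mean zero, so $C_N(1;0,0)=1$ and (\ref{exact}) gives
\begin{equation}
\E\left(s_0(M_{t+\tau})s_0(M_t)\right)
=\frac{\int_0^\rho r^{N-1}(1-r^2)^{-1/2}\,dr}{\int_0^1r^{N-1}(1-r^2)^{-1/2}\,dr},
\qquad\rho=\sqrt{\frac t{t+\tau}}.
\end{equation}
For $N=1$ the right hand side is $\frac2\pi\arcsin\rho$, which is Sheppard's formula for the correlation of the signs of two Gaussian variables.

\section{Calculation of the spin covariance at finite $N$.}\label{calc}

Throughout this section $X=G-aI$ and $Y=H-bI$. We write $S_n$ for the unit sphere in $\R^N$, with its unnormalised surface measure, and $\cof X$ for the matrix of cofactors, which equals $\det(X)\,(X^{-1})^T$ when $X$ is invertible.

\medskip\noindent
\textbf{Smoothing the spin variable.}
Let $\phi_\eps(w)=(\pi\eps)^{-N/2}e^{-|w|^2/\eps}$ for $w\in\R^N$, and define
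\begin{equation}\label{smooth}
f_\eps(X)=\det X\int_{|u|\leq1}\phi_\eps(Xu)\,du.
\end{equation}
This is a smooth function whose derivatives grow at most polynomially. For invertible $X$, the substitution $w=Xu$ shows that $f_\eps(X)$ is $\sgn\det X$ times the $\phi_\eps$-measure of an ellipsoid centred at the origin. Hence $|f_\eps|\leq1$, and $f_\eps\to\sgn\det$ pointwise as $\eps\downarrow0$.

To find the gradient, take $X$ invertible, fix a direction $E$ and put $L=X^{-1}E$. By the divergence theorem,
\begin{eqnarray*}
\frac{d}{dh}f_\eps(X+hE)\Big|_{h=0}
&=&\det X\int_{|u|\leq1}\left(\phi_\eps(Xu)\tr L+\nabla\phi_\eps(Xu)\cdot XLu\right)du\\
&=&\det X\int_{|u|\leq1}\dv_u\left(\phi_\eps(Xu)\,Lu\right)du\\
&=&\int_{S_n}\phi_\eps(Xu)\;u^T(\cof X)^TEu\;du.
\end{eqnarray*}
By continuity the final expression is valid for all $X$. We use $f_\eps$ for the first matrix and $g_\eps(Y)=f_\eps(Y^T)$, which also tends to $\sgn\det Y$, for the second. Their gradients are
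\begin{equation}\label{grad}
\nabla f_\eps(X)=\int_{S_n}\phi_\eps(Xu)\,(\cof X)\,uu^T\,du,\qquad
\nabla g_\eps(Y)=\int_{S_n}\phi_\eps(Y^Tv)\,vv^T(\cof Y)\,dv.
\end{equation}
Both integrands have rank at most one, and therefore
\begin{equation}\label{inner}
\langle\nabla f_\eps(X),\nabla g_\eps(Y)\rangle
=\int_{S_n}\int_{S_n}\phi_\eps(Xu)\,\phi_\eps(Y^Tv)\left(v^T(\cof X)u\right)\left(v^T(\cof Y)u\right)du\,dv.
\end{equation}

\medskip\noindent
\textbf{Interpolation in the correlation coefficient.}
For $r<1$, each pair $(G_{ij},H_{ij})$ has the density
\begin{equation}
p_r(\xi,\eta)=\frac1{\pi\sqrt{1-r^2}}\exp\left(-\frac{\xi^2+\eta^2-2r\xi\eta}{1-r^2}\right).
\end{equation}
Its Fourier transform is $e^{-(k^2+l^2+2rkl)/4}$, so $\partial_rp_r=\frac12\partial_\xi\partial_\eta p_r$. Differentiate the product of these $N^2$ densities in $r$ and integrate by parts. Since $X$ and $Y$ are independent at $r=0$, the result is
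\begin{equation}\label{price}
\Cov_\rho\left(f_\eps(X),g_\eps(Y)\right)=\frac12\int_0^\rho\E_r\langle\nabla f_\eps(X),\nabla g_\eps(Y)\rangle\,dr.
\end{equation}
This extends to $\rho=1$ by continuity, as one sees by writing $H=\rho G+\sqrt{1-\rho^2}\,\tilde G$ with $\tilde G$ an independent copy of $G$.

\medskip\noindent
\textbf{Factorisation of the average.}
Fix $u,v\in S_n$ in (\ref{inner}), and put $z=u\cdot v$ and
\begin{equation}
O=\begin{pmatrix}z&-\sqrt{1-z^2}\\ \sqrt{1-z^2}&z\end{pmatrix}\oplus I_{N-2}.
\end{equation}
Choose an orthogonal matrix $V$ with $Ve_1=v$ and $u=zv+\sqrt{1-z^2}\,Ve_2$. Then $U=VO$ is orthogonal, with $Ue_1=u$ and $\det U=\det V$. Set
\begin{equation}
\hat X=V^TXU=\hat G-aO,\qquad\hat Y=V^TYU=\hat H-bO.
\end{equation}
The map $A\mapsto V^TAU$ is an isometry, so $\hat G=V^TGU$ and $\hat H=V^THU$ are again $r$-correlated.

Let a prime denote deletion of the first row and the first column. Since $\cof\hat X=V^T(\cof X)U$, we have $v^T(\cof X)u=\det\hat X'$, and likewise for $Y$. Also $|Xu|=|\hat Xe_1|$ and $|Y^Tv|=|\hat Y^Te_1|$. The first column of $\hat X$ and the first row of $\hat Y$ are jointly independent of $(\hat X',\hat Y')$. Hence the integrand of (\ref{inner}) has expectation $A_\eps B$, where
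\begin{equation}\label{AB}
A_\eps=\E_r\left(\phi_\eps(\hat Xe_1)\,\phi_\eps(\hat Y^Te_1)\right),\qquad
B=\E_r\left(\det\hat X'\det\hat Y'\right).
\end{equation}

\medskip\noindent
\textbf{Evaluation of $A_\eps$ in the limit $\eps\downarrow0$.}
Let $r<1$. Among the $2N$ coordinates of the Gaussian vector $(\hat Xe_1,\hat Y^Te_1)$, the only correlated pair is $(\hat X_{11},\hat Y_{11})$, which has mean $(-az,-bz)$. The other $2n$ coordinates have variance $1/2$, and the squares of their means sum to $(a^2+b^2)(1-z^2)$. The quantity $A_\eps$ is the integral of the density of this vector against an approximate identity. It is therefore bounded by the maximum of the density, and converges to its value at the origin:
\begin{equation}\label{A}
0\leq A_\eps\leq\frac{\pi^{-N}}{\sqrt{1-r^2}},\qquad
\lim_{\eps\downarrow0}A_\eps=p_r(az,bz)\,\pi^{-n}e^{-(a^2+b^2)(1-z^2)}=\frac{\pi^{-N}e^{-Q}}{\sqrt{1-r^2}}.
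\end{equation}

\medskip\noindent
\textbf{Evaluation of $B$.}
The matrix $O'=\diag(z,1,\ldots,1)$ is diagonal of size $n$, so
\begin{equation}
\det\hat X'=\sum_{J\subseteq\{1,\ldots,n\}}(-a)^{|J|}\Big(\prod_{j\in J}O'_{jj}\Big)\det\hat G'_{J^c},
\end{equation}
where $\hat G'_{J^c}$ is the principal submatrix indexed by the complement of $J$. The same expansion holds for $\det\hat Y'$. A product of $m$ distinct entries of $\hat G$ is orthogonal to a product of distinct entries of $\hat H$ unless the two use the same positions, in which case the expectation is $(r/2)^m$. So minors with different index sets are orthogonal, and matching minors of size $m$ contribute $m!\,(r/2)^m$. Moreover,
\[
\sum_{|J|=k}\prod_{j\in J}(O'_{jj})^2=\binom nk\left(1-\frac kn(1-z^2)\right),
\]
because a fraction $k/n$ of the sets $J$ contain the index $1$. It follows that
\begin{equation}\label{B}
B=\sum_{k=0}^n(ab)^k\binom nk\left(1-\frac kn(1-z^2)\right)(n-k)!\left(\frac r2\right)^{n-k}=\frac{n!}{2^n}\,P_n.
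\end{equation}

\medskip\noindent
\textbf{Removal of the smoothing.}
Substitute (\ref{inner}) into (\ref{price}) and let $\eps\downarrow0$. The left hand side tends to $C_N(\rho;a,b)$ by (\ref{spin}) and bounded convergence. On the right hand side, $B$ is bounded in $(r,z)$ and the bound in (\ref{A}) is integrable over $r\in[0,1]$. Dominated convergence gives
\begin{equation}
C_N(\rho;a,b)=\frac{n!}{2^{n+1}\pi^{n+1}}\int_0^\rho\frac{dr}{\sqrt{1-r^2}}\int_{S_n}\int_{S_n}e^{-Q}P_n\,du\,dv.
\end{equation}
The integrand depends on $u,v$ only through $z$, and the image of $du\,dv$ under $z=u\cdot v$ is
\[
|S_n||S_{n-1}|\,(1-z^2)^{\frac{n-2}2}\,dz=\frac{2(2\pi)^n}{(n-1)!}\,(1-z^2)^{\frac{n-2}2}\,dz.
\]
The constants multiply to $n/\pi$. \textbf{This establishes Theorem \ref{thm3}.}

\section{Passage to the large $N$ limit.}\label{limit}

Suppose that $a_N\to a$, $b_N\to b$ and $\sigma_N:=-n\log\rho_N\to\sigma\in[0,\infty]$, where $\rho_N\in(0,1]$. We claim that
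\begin{equation}\label{claim}
\lim_{N\to\infty}C_N(\rho_N;a_N,b_N)=\erfc\left(\sqrt{\sigma+(a-b)^2}\right),
\end{equation}
with the convention $\erfc(\infty)=0$.

The substitution $r=e^{-q/n}$, $z=w/\sqrt n$ turns (\ref{exact}) into
\begin{equation}\label{rescaled}
C_N(\rho_N;a_N,b_N)=\frac1\pi\int_{\sigma_N}^\infty dq\int_{-\sqrt n}^{\sqrt n}dw\,
\frac{(1-w^2/n)^{\frac{n-2}2}}{\sqrt{n(1-r^2)}}\;e^{-Q}\;rP_n,
\end{equation}
where $Q$ and $P_n$ are evaluated at $a_N,b_N$. Let $K=\sup_N|2a_Nb_N|$. For $n\geq4$, $q>0$ and $|w|\leq\sqrt n$, the four factors satisfy the following bounds, and they have the following limits for fixed $q$ and $w$:
\begin{align*}
(1-w^2/n)^{\frac{n-2}2}&\leq e^{-w^2/4},&(1-w^2/n)^{\frac{n-2}2}&\to e^{-w^2/2},\\
n(1-r^2)&\geq1-r^{2n}=1-e^{-2q},&n(1-r^2)&\to2q,\\
Q&\geq0,&Q&\to a^2+b^2+\frac{w^2(a-b)^2}{2q},\\
|rP_n|&\leq\Psi(q):=\sum_{k=0}^\infty\frac{K^k}{k!}\,e^{-q/(k+1)},&rP_n&\to e^{2ab-q}.
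\end{align*}
The last line holds term by term. Indeed, for $0\leq k\leq n$ we have $(k+1)(n+1-k)\geq n$, so $r^{n+1-k}\leq e^{-q/(k+1)}$. For fixed $k$ we have $r^{n+1-k}\to e^{-q}$.

The function $\Psi$ is bounded by $e^K$ and has integral $(1+K)e^K$ over $(0,\infty)$. Hence the dominating function $e^{-w^2/4}(1-e^{-2q})^{-1/2}\Psi(q)$ is integrable on $(0,\infty)\times\R$. With $\delta=a-b$, the right hand side of (\ref{rescaled}) therefore converges to
\begin{equation}
\int_\sigma^\infty dq\,\frac{e^{-q-\delta^2}}{\pi\sqrt{2q}}\int_{\R}dw\,e^{-\frac{w^2}2\left(1+\frac{\delta^2}q\right)}
=\int_\sigma^\infty\frac{e^{-(q+\delta^2)}}{\sqrt{\pi(q+\delta^2)}}\,dq
=\erfc\left(\sqrt{\sigma+\delta^2}\right),
\end{equation}
which is (\ref{claim}).

The same claim shows that the mean spin vanishes in the limit. Taking $\rho_N=1$ and $a_N=b_N=y/\sqrt t$ gives
\begin{equation}
1-\left(\E\,s_y(M_t)\right)^2=C_N\left(1;\frac y{\sqrt t},\frac y{\sqrt t}\right)\to\erfc(0)=1.
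\end{equation}
Since $|s_x|=1$, the covariance (\ref{scaling}) thus differs from $\E\left(s_x(M_{t+\tau})s_y(M_t)\right)$ by a quantity that tends to zero, uniformly in $\tau$.

It remains to apply (\ref{claim}) to (\ref{scaling}), where $\sigma_N=\frac n2\log(1+\tau/t)$. For fixed $\tau>0$ we have $\sigma=\infty$, and the limit is zero. \textbf{This establishes Theorem \ref{thm1}.}

For $\tau=T/N$ we have $\sigma=T/(2t)$, $a=x/\sqrt t$ and $b=y/\sqrt t$, so that $\sigma+(a-b)^2=T/(2t)+(x-y)^2/t$. \textbf{This establishes Theorem \ref{thm2}.}

\end{document}
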